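\documentclass[12pt,a4paper]{report}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title{Galois groups of rational curves in projective space}
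\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter{Résumé en français}

Les invariants de Gromov--Witten de genre $0$ de $\PP^r$ comptent les courbes rationnelles de degré $d$ qui rencontrent des sous-espaces linéaires généraux. Nous déterminons le groupe de Galois de tous ces problèmes pour $r\geq 3$ : c'est le groupe symétrique, quels que soient le degré et les dimensions des sous-espaces. Si $d\geq r$, le résultat reste vrai pour des translatés généraux de sous-variétés lisses irréductibles. La preuve associe à chaque point de ramification une courbe rationnelle de l'espace dual, et montre que toute monodromie locale non triviale en codimension un est une transposition. Nous en déduisons que les familles de dimension strictement positive définies par de telles conditions sont irréductibles.

\chapter{Introduction}

\section{Motivation}

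An enumerative problem has a finer invariant than its number of solutions. When the conditions move along a loop, the solutions are permuted, and these permutations form the Galois group of the problem. This group detects hidden relations between the solutions and decides whether they can be found by radicals.

The number of rational curves of given degree through general points of $\PP^r$, or more generally meeting general linear subspaces, was computed by Maxim Kontsevich and Yuri Manin in \cite{KM}. Our goal is to determine the Galois groups of these problems, in every degree and for every $r\geq3$.

\section{Rational curves with incidence conditions}

The ground field is $\CC$. Let $V$ be a vector space of dimension $r+1\geq4$, let $\PP=\PP(V)$ and let $G=\mathrm{SL}(V)$. Fix a degree $d\geq1$ and smooth irreducible closed subvarieties $\Gamma_1,\dots,\Gamma_n\subset\PP$ of codimensions $c_i\geq2$, such that
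\begin{equation}\label{eq_dim}
 \sum_{i=1}^n(c_i-1)=(r+1)d+r-3 .
\end{equation}
The right hand side is the dimension of the family of rational curves of degree $d$. We use the following properties of the space of stable maps.

\begin{theorem*}[{\cite[Theorems 2, 3 and Section 6]{FP}}]
The space $\Mbar_{0,n}(\PP,d)$ is an irreducible normal projective variety of dimension $(r+1)d+r-3+n$. It is smooth at the maps without automorphisms. The complement of $M_{0,n}(\PP,d)$ is a union of prime divisors, indexed by the stable distributions of the degree and the markings on a curve with two components.
\end{theorem*}

Define the \textit{incidence variety} and the \textit{incidence map} by
\[
 I=\{(f,p,g)\in\Mbar_{0,n}(\PP,d)\times G^n\ |\ f(p_i)\in g_i\Gamma_i\text{ for all }i\},
 \qquad \pi:I\to G^n .
\]
By Kleiman's transversality theorem \cite{Kl}, the general fiber of $\pi$ consists of a finite number $N$ of reduced points. They are the rational curves of degree $d$ that meet all the $g_i\Gamma_i$. If $N>0$, then $\pi$ is a covering of degree $N$ over a dense open subset of $G^n$. Its monodromy group is the \textit{Galois group} of the problem.

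\begin{example}
In $\PP^3$ there are $4$, $105$ and $2576$ rational curves of degree $d=4,5,6$ through $2d$ general points. There are $92$ conics meeting $8$ general lines.
\end{example}

\section{Galois groups of enumerative problems}

Joe Harris identified the monodromy group with the Galois group of the corresponding field extension in \cite{Ha}. He computed it for several classical problems, such as that of the $3264$ conics tangent to five conics. The group is not always the symmetric group: the $27$ lines on a cubic surface and certain Schubert problems \cite{Va} are well known exceptions. Later work has treated in particular linear spaces on complete intersections \cite{HK} and systems of polynomial equations \cite{Es}, see the survey \cite{SY}.

The closest result that we know concerns the case $d=1$. It is due to Christopher Brooks, Abraham Martín del Campo and Frank Sottile.

\begin{theorem*}[{\cite{BMS}}]
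The Galois group of every Schubert problem of lines in a projective space contains the alternating group.
\end{theorem*}

For $d>1$ the ramification of $\pi$ is governed by normal bundles. Gianni Sacchiero determined the normal bundle of a general rational curve in \cite{Sa}, and Ziv Ran studied the divisor of unbalanced curves in \cite{Ra}. The deeper strata can be reducible and of excess dimension, see \cite{AR} and \cite{CR}. We will only need information in codimension one, and we prove it directly.

\section{Pairs of dual curves}

Let a curve be parametrized by a vector $Z$ of binary forms of degree $d$. At a ramification point of $\pi$, a covector that kills the image of $d\pi$ produces a curve $W$ of degree $n-d-2$ in the dual space, such that the hyperplane $W(t)$ is tangent to the curve at $Z(t)$. A dual curve of this degree, obtained by partial fractions, appears in Edward Witten's paper \cite{Wi}.

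We show that along a ramification divisor at least one of the two curves $Z$ and $W$ cannot move with $n-1$ of its points fixed. The remaining point then singles out the curve. The use of tangent hyperplanes to prove such a uniqueness statement follows the approach of Luca Chiantini and Ciro Ciliberto to secant varieties \cite{CC}.

\section{Monodromy of the incidence map}

Our main result is the following.

\begin{mainthm}\label{thm_a}
Let $r\geq3$ and $d\geq1$. Let $\Gamma_1,\dots,\Gamma_n\subset\PP^r$ be linear subspaces of codimensions $c_i\geq2$ satisfying \eqref{eq_dim}. If $N>0$, then the Galois group is the symmetric group $\Sym_N$.
\end{mainthm}

For instance, the Galois group of the rational quintics through $10$ general points of $\PP^3$ is $\Sym_{105}$. Whenever $N\geq5$, the curves cannot be obtained by radicals from the coordinates of the conditions.

We deduce Theorem \ref{thm_a} from a description of the local monodromy, which also applies to nonlinear conditions.

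\begin{mainthm}\label{thm_b}
Let $r\geq3$. Let $\Gamma_1,\dots,\Gamma_n\subset\PP^r$ be smooth irreducible closed subvarieties of codimensions $c_i\geq2$ satisfying \eqref{eq_dim}, with $N>0$. Assume that all the $\Gamma_i$ are linear, or that $d\geq r$.

Then the local monodromy of $\pi$ around every prime divisor of $G^n$ is trivial or a transposition, and the Galois group is $\Sym_N$.
\end{mainthm}

\begin{example}
The assumption cannot be dropped. Consider the conics in $\PP^3$ that pass through three points and meet two curves of degrees $\delta,\delta'\geq2$. Such a conic lies in the plane of the three points, and it is determined by the choice of one point in the section of each curve by this plane. So $N=\delta\delta'$ and the Galois group lies in $\Sym_\delta\times\Sym_{\delta'}$.
\end{example}

\section{Irreducibility of the families of solutions}

The description of the ramification also has a consequence for problems with too few conditions.

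\begin{mainthm}\label{thm_c}
Let $r\geq3$. Let $\Gamma_1,\dots,\Gamma_k\subset\PP^r$ be smooth irreducible closed subvarieties of codimensions $c_i\geq2$, with $\sum(c_i-1)<(r+1)d+r-3$. Assume that they are all linear, or that $d\geq r$.

Then for general $g\in G^k$ the variety of $(f,p)\in M_{0,k}(\PP^r,d)$ with $f(p_i)\in g_i\Gamma_i$ for all $i$ is empty or irreducible.
\end{mainthm}

It would be interesting to treat curves of positive genus and other homogeneous spaces. The Schubert problems mentioned above suggest that smaller groups should be expected for Grassmannians.

\chapter{Pairs of dual curves}

\section{Definitions and preliminaries}

Let $S_d$ be the space of forms of degree $d$ in $u,v$. We also view them as polynomials of degree at most $d$ in $t=u/v$. Subscripts $u,v$ denote partial derivatives, and a dot denotes the pairing between $V^*$ and $V$.

\begin{definition}
Let $Z\in V\otimes S_d$ be nonzero.
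\begin{enumerate}
\item The \textit{rank} of $Z$ is its rank as a tensor. We call $Z$ \textit{constant} if its rank is $1$, that is, if the induced map $[Z]:\PP^1\to\PP$ is constant.
\item We call $Z$ an \textit{immersion} if $Z_u$ and $Z_v$ are independent at every point of $\PP^1$. Equivalently, $Z$ has no base point and $[Z]$ is unramified.
\item For nonconstant $Z$, let $K_Z$ be the kernel and $\tau(Z)$ the length of the cokernel of
\[
 (Z_u,Z_v):V^*\otimes\OO_{\PP^1}\to\OO_{\PP^1}(d-1)^{\oplus2}.
\]
\item We call a nonconstant $Z$ \textit{$e$-bounded} if every line bundle summand of $K_Z$ has degree at least $-e$.
\end{enumerate}
The same definitions apply to elements of $V^*\otimes S_e$.
\end{definition}

The sheaf $K_Z$ is a subbundle of $V^*\otimes\OO$ of rank $r-1$. So its summands have nonpositive degrees, and
\begin{equation}\label{eq_degree}
 \deg K_Z=-(2d-2)+\tau(Z).
\end{equation}
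An immersion is birational onto its image, by the Riemann--Hurwitz formula. Its normal bundle is $K_Z^\vee(d)$, by the Euler sequence.

\begin{definition}
Let $\LL_{d,e}\subset(V\otimes S_d)\times(V^*\otimes S_e)$ be the scheme of pairs $(Z,W)$ with
\[
 W\cdot Z_u=W\cdot Z_v=0 .
\]
\end{definition}

These are $2(d+e)$ equations, so every component of $\LL_{d,e}$ has dimension at least
\[
 \ell(d,e)=(r+1)(d+e+2)-2(d+e)=(r-1)(d+e+2)+4 .
\]
By Euler's identity the equations imply $W\cdot Z=0$. For $e\geq1$ they are therefore equivalent to $W_u\cdot Z=W_v\cdot Z=0$, and the roles of $Z$ and $W$ are symmetric. The fiber of $\LL_{d,e}$ over a nonconstant $Z$ is $H^0(K_Z(e))$. The fiber over a nonconstant $W$ is $H^0(K_W(d))$.

\begin{lemma}\label{lemma_smooth}
Let $(Z,W)\in\LL_{d,e}$ with $d,e\geq1$. If $Z$ is an $e$-bounded immersion or $W$ is a $d$-bounded immersion, then $\LL_{d,e}$ is smooth of dimension $\ell(d,e)$ at $(Z,W)$.
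\end{lemma}

\begin{proof}
In the first case $H^1(K_Z(e))=0$, so the map $V^*\otimes S_e\to S_{d+e-1}^{\oplus2}$ is surjective. This map is the derivative of the equations with respect to $W$. The second case is symmetric.
\end{proof}

\begin{lemma}\label{lemma_rank}
Let $(Z,W)\in\LL_{d,e}$, where $W$ has rank $j\in\{1,2\}$. Then $Z$ has rank at most $r+1-j$.
\end{lemma}

\begin{proof}
Let $U\subset V^*$ be the span of the values of $W$. At a general point of $\PP^1$ it is spanned by $W$ if $j=1$, and by $W_u,W_v$ if $j=2$. Hence $U\cdot Z=0$.
\end{proof}

\section{Dimension of families of pairs}

\begin{lemma}\label{lemma_count}
Let $Y\subset\LL_{d,e}$ be an irreducible subvariety. Suppose that at its general point $W$ is $d$-bounded and has rank at least $3$. Then $\dim Y\leq\ell(d,e)$. If equality holds, then $W$ is an immersion at the general point of $Y$.
\end{lemma}

\begin{proof}
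The coordinates of $W$ span a subspace $E\subset S_e$ of dimension $s+1$, with $2\leq s\leq\min(r,e)$. Let $b_0<\dots<b_s$ be its vanishing orders at a point $p\in\PP^1$. The Wronskian of $E$ vanishes at $p$ to order $\omega_p=\sum_j(b_j-j)$. The contribution of $p$ to $\tau(W)$ is $\tau_p=b_0+b_1-1$. Let $P$ be the finite set of points with $\tau_p>0$. For $p\in P$ we have $b_1\geq2$, and so
\[
 \omega_p-\tau_p=\sum_{j\geq2}(b_j-j)\geq s-1 .
\]
We shrink $Y$ so that $s$, the cardinality of $P$ and the vanishing orders on $P$ are constant.

The Wronski map $\mathrm{Gr}(s+1,S_e)\to\PP(S_{(s+1)(e-s)})$ is finite, being a linear projection of the Plücker embedding without base points (see also \cite{EH}). So $E$ varies in a family of dimension at most $(s+1)(e-s)-\sum_{p\in P}(\omega_p-1)$. Since $W\in V^*\otimes E$, it varies in a family of dimension at most
\[
 (r+1)(e+1)-(r-s)(e-s)-\sum_{p\in P}(\omega_p-1).
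\]
As $W$ is $d$-bounded, \eqref{eq_degree} gives
\[
 h^0(K_W(d))=(r+1)(d+1)-2(d+e)+\tau(W).
\]
Adding these two numbers, we obtain
\[
 \dim Y\leq\ell(d,e)-(r-s)(e-s)-(s-2)|P| .
\]
Suppose that $\dim Y=\ell(d,e)$ and $P\neq\emptyset$. Then $s=2$, and $e=2$ because $r\geq3$. So $E=S_2$, which contradicts $P\neq\emptyset$.
\end{proof}

\begin{lemma}\label{lemma_small}
Let $Z\in V\otimes S_d$ be an immersion of rank $r+1$, lying outside a certain closed subset of codimension at least $2$. Let $W\in H^0(K_Z(e))$ be nonzero, where
\begin{equation}\label{eq_small}
 (r-1)(e-1)\leq2d-4 .
\end{equation}
Then $W$ is $d$-bounded.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma_rank} the element $W$ is nonconstant. By \eqref{eq_degree} and \eqref{eq_small} we have
\[
 \deg K_W\geq-\frac{4d-8}{r-1}.
\]
If $r\geq5$, this is at least $-d$ and we are done.

Let $r\in\{3,4\}$. Write $K_W=F\oplus F'$, where $F$ collects the summands of degree at least $-d$, and suppose that $F'\neq0$. The element $Z$ defines a nowhere vanishing map $\OO(-d)\to K_W$, whose image must lie in $F$. If $r=3$, then $F=\OO(-d)$ and $\deg K_W\leq-2d-1$, a contradiction.

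If $r=4$, the bound on $\deg K_W$ forces $F'$ to have rank $1$. So $F\subset V\otimes\OO$ is a subbundle of rank $2$ and degree $-b$, where
\[
 0\leq b\leq\frac{4d-8}{3}-(d+1)=\frac{d-11}{3}.
\]
Such subbundles are given by maps $\PP^1\to\mathrm{Gr}(2,5)$ of degree $b$, which depend on $5b+6$ parameters. Moreover $Z$ lies in $H^0(F(d))$, a space of dimension $2(d+1)-b$. Hence all these $Z$ lie in a subset of dimension at most
\[
 4b+2d+8\leq\frac{10d-20}{3}\leq5(d+1)-2 .
\]
We exclude the closure of this subset.
\end{proof}

\section{Bounded immersions}

\begin{proposition}\label{prop_dichotomy}
Let $Y$ be an irreducible component of $\LL_{d,e}$ whose image in $V\otimes S_d$ has codimension $\varepsilon\leq1$. Let $(Z,W)$ be a general point of $Y$, and suppose that $W$ is nonconstant. Then $Z$ is an $e$-bounded immersion or $W$ is a $d$-bounded immersion.
\end{proposition}

\begin{proof}
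At a given point of $\PP^1$, the vectors $Z_u$ and $Z_v$ are dependent on a locus of codimension $r$. So the complement of the immersions has codimension at least $r-1\geq2$, and $Z$ is an immersion. Write
\[
 K_Z=\bigoplus_{j=1}^{r-1}\OO(-a_j),\qquad 0\leq a_1\leq\dots\leq a_{r-1},\qquad\sum_ja_j=2d-2 .
\]
We may assume that $Z$ is not $e$-bounded, so that $e\leq a_{r-1}-1$. The codimensions of the determinantal loci show that $Z$ has maximal rank, except that it may have rank $r$ when $d=r$.

Suppose that $d<r$. Then $Z$ is a rational normal curve in its span, and $K_Z=\OO^{\oplus(r-d)}\oplus\OO(-2)^{\oplus(d-1)}$. Hence $e=1$ and $W$ parametrizes a line. It is an immersion and $K_W$ is trivial, as required.

From now on $d\geq r$. By Lemma \ref{lemma_rank} every nonconstant section of a twist of $K_Z$ has rank at least $3$. In particular no $a_j$ equals $1$. Since $\dim Y\geq\ell(d,e)$, by Lemma \ref{lemma_count} it is enough to show that $W$ is $d$-bounded.

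Suppose that $d=r$ and that $Z$ has rank $r$. Then $a_1=0$ and $a_2\geq2$, so $a_{r-1}\leq4$ and $e\leq3$. If $r=3$, then $(a_1,a_2)=(0,4)$ and every nonzero section of $K_Z(e)$ is constant, contrary to the assumption. If $r\geq4$, then $\deg K_W\geq-4\geq-d$, so $W$ is $d$-bounded.

Suppose finally that $Z$ has rank $r+1$. Since $(r-1)a_1\leq2d-2$, the integer $a_1$ satisfies \eqref{eq_small} in place of $e$. Over a dense open subset of the image of $Y$, the spaces $H^0(K_Z(a_1))$ form a vector bundle $Y_1\subset\LL_{d,a_1}$. By Riemann--Roch,
\[
 \dim Y_1=\ell(d,a_1)-\varepsilon+h^1(K_Z(a_1)).
\]
Lemmas \ref{lemma_small} and \ref{lemma_count} give $\dim Y_1\leq\ell(d,a_1)$. So $h^1(K_Z(a_1))\leq1$, which implies $a_{r-1}\leq a_1+2$. As $W\neq0$, we get $a_1\leq e\leq a_1+1$. If $e=a_1+1$, then $a_{r-1}=a_1+2$, and therefore $(r-1)a_1+2\leq2d-2$. In both cases $e$ satisfies \eqref{eq_small}, and $W$ is $d$-bounded by Lemma \ref{lemma_small}.
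\end{proof}

\chapter{Ramification of the incidence map}

\section{Definitions and preliminaries}

In this chapter we work under the assumptions of Theorem \ref{thm_b}. We may suppose that $n\geq3$, since \eqref{eq_dim} leaves only the line through two points otherwise. We write $x_i=f(p_i)$.

The stabilizer in $G$ of a point of $\PP$ is connected. So $I\to\Mbar_{0,n}(\PP,d)$ is a locally trivial fibration with smooth irreducible fibers. It follows that $I$ is irreducible and normal, of dimension $n\dim G$. A prime divisor of $I$ either meets the locus where the source curve is smooth, or is the preimage of a boundary divisor of $\Mbar_{0,n}(\PP,d)$. We call it \textit{interior} in the first case and a \textit{boundary divisor} in the second. In both cases its general stable map has no automorphisms.

\begin{definition}
A prime divisor $R\subset I$ is a \textit{ramification divisor} if $\pi(R)$ is a divisor and $d\pi$ is not invertible at the general point of $R$.
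\end{definition}

If $R$ and $\pi(R)$ are prime divisors, then at a general point of $R$ there are analytic coordinates in which
\begin{equation}\label{eq_local}
 \pi(z_1,z_2,z_3,\dots)=(z_1^\mu,z_2,z_3,\dots),\qquad R=\{z_1=0\}.
\end{equation}
The divisor $R$ is a ramification divisor exactly when $\mu\geq2$. In this case the annihilator of the image of $d\pi$ is the conormal line of $\pi(R)$.

We say that a hyperplane is \textit{tangent} to $\Gamma$ if it contains the embedded tangent space at some point of $\Gamma$. These hyperplanes form the dual variety $\Gamma^\vee$, which has dimension at most $r-1$.

\begin{lemma}\label{lemma_hyperplane}
The set of $g\in G^n$ for which some hyperplane is tangent to $d+2$ of the varieties $g_i\Gamma_i$ has codimension at least $2$.
\end{lemma}

\begin{proof}
Let $J$ be a set of $d+2$ indices. The locus where the $g_i\Gamma_i^\vee$, $i\in J$, have a common point has codimension at least $\sum_{i\in J}\codim\Gamma_i^\vee-r$. This is at least $2$ if $d\geq r$.

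If the $\Gamma_i$ are linear, then $\codim\Gamma_i^\vee=\dim\Gamma_i+1$. Suppose that $\sum_{i\in J}(\dim\Gamma_i+1)\leq r+1$. Then general translates of these subspaces are linearly independent, so a curve meeting all of them spans at least a $\PP^{d+1}$. This is impossible for a curve of degree $d$, and contradicts $N>0$.
\end{proof}

\begin{notation}
We identify $T_x^*\PP$ with the space of matrices $\xi=z\otimes\lambda\in\mathfrak{sl}(V)$, where $z\in V$ spans $x$ and $\lambda\cdot z=0$. If a tangent vector $\delta x$ is represented by $\delta z\in V$, then $\xi(\delta x)=\lambda\cdot\delta z$. The value of $\xi$ on the vector field defined by $\gamma\in\mathfrak{sl}(V)$ is $\tr(\xi\gamma)$. A nonzero matrix $\xi$ determines both the point $x$ and the hyperplane $[\lambda]$.
\end{notation}

\begin{lemma}\label{lemma_residues}
Let $Z\in V\otimes S_d$ have no base point, let $f=[Z]$, let $p_1,\dots,p_m\in\mathbb{A}^1$ be distinct, and let $\xi_i\in T^*_{x_i}\PP$. The following conditions are equivalent:
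\begin{enumerate}
\item $\sum_i\xi_i(\delta x_i)=0$ for every first order deformation of $(Z,p_1,\dots,p_m)$;
\item there is a $W\in V^*\otimes S_{m-d-2}$, necessarily unique, such that $W\cdot Z_u=W\cdot Z_v=0$ and
\begin{equation}\label{eq_theta}
 \theta:=\frac{Z(t)\otimes W(t)}{\prod_i(t-p_i)}\,dt=\sum_i\frac{\xi_i\,dt}{t-p_i}.
\end{equation}
\end{enumerate}
Here $S_k=0$ for $k<0$. If these conditions hold and some $\xi_i$ is nonzero, then at least $d+2$ of the $\xi_i$ are nonzero.
\end{lemma}

\begin{proof}
Write $\xi_i=Z(p_i)\otimes\lambda_i$, so that $\xi_i(\delta x_i)=\lambda_i\cdot(\delta Z(p_i)+\delta p_i\,Z'(p_i))$. The sum vanishes for all $\delta Z$ if and only if $\sum_i\lambda_ip_i^k=0$ for $0\leq k\leq d$. Expanding at infinity, we see that this means
\[
 \sum_i\frac{\lambda_i}{t-p_i}=\frac{W(t)}{\prod_i(t-p_i)}\qquad\text{with }\deg W\leq m-d-2 .
\]
The remaining conditions are $\lambda_i\cdot Z(p_i)=\lambda_i\cdot Z'(p_i)=0$. They say that the polynomials $W\cdot Z$ and $W\cdot Z'$ vanish at the $m$ points $p_i$. Their degrees are at most $m-2$, so they vanish identically, which is equivalent to $W\cdot Z_u=W\cdot Z_v=0$. Formula \eqref{eq_theta} is the expansion in partial fractions. For the last statement, discard the points with $\xi_i=0$.
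\end{proof}

We regard $\theta$ as a meromorphic $1$-form with values in $f^*T^*\PP$. It has at most simple poles, located at the $p_i$, with residues $\xi_i$, and it kills the tangent direction of the curve.

Let $\widetilde I$ be the variety of triples $(Z,p,g)$, where $Z$ has no base point, the points $p_1,\dots,p_n\in\mathbb{A}^1$ are distinct and $x_i\in g_i\Gamma_i$. It maps smoothly onto the locus of smooth source curves in $I$, with irreducible fibers of dimension $4$.

We identify the tangent and cotangent spaces of $G$ with $\mathfrak{sl}(V)$, using right translation and the trace form. A tangent vector to $\widetilde I$ is a deformation of $(Z,p)$ together with elements $\gamma_i\in\mathfrak{sl}(V)$, such that $\delta x_i-\gamma_i(x_i)$ is tangent to $g_i\Gamma_i$. The map $\mathfrak{sl}(V)\to T_{x_i}\PP$ is surjective. So $\xi=(\xi_1,\dots,\xi_n)$ kills the image of $d\pi$ if and only if every $\xi_i$ is conormal to $g_i\Gamma_i$ at $x_i$ and condition 1 of Lemma \ref{lemma_residues} holds. The proof of that lemma is valid over any $\CC$-algebra, which gives the following.

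\begin{corollary}\label{cor_sigma}
Let $\Sigma$ be the scheme of points of $\widetilde I$ together with a nonzero covector $\xi$ killing the image of $d\pi$. Then $\Sigma$ is isomorphic to the scheme of tuples $(Z,W,p,g)$, where $(Z,p,g)\in\widetilde I$, $(Z,W)\in\LL_{d,n-d-2}$, $W\neq0$, and each $Z(p_i)\otimes W(p_i)$ is conormal to $g_i\Gamma_i$.
\end{corollary}

\section{Boundary divisors}

\begin{lemma}\label{lemma_contracted}
Let $B$ be a boundary divisor whose general map contracts a component. Then $B$ is not a ramification divisor.
\end{lemma}

\begin{proof}
Assume that $\pi(B)$ is a divisor. The contracted component carries only two markings, say $p_1$ and $p_2$, since otherwise $\pi$ would be constant along its moduli. The locus where $g_1\Gamma_1$ meets $g_2\Gamma_2$ has codimension at least $c_1+c_2-r$. So the number $c=(c_1-1)+(c_2-1)$ is at most $r-1$.

Near a general point of $B$, the map forgetting $p_1$ is the universal curve. So we may view this point as a general immersion $f:\PP^1\to\PP$ with $p_1=p_2=q$. Let $\mathcal N$ be the normal bundle of $f$, and let $T_i$ be the tangent space of $g_i\Gamma_i$ at $x_i$. It does not contain the tangent direction of $f$, so its image $\overline T_i\subset\mathcal N_{p_i}$ has codimension $c_i-1$. Here, as at a general point of $I$, taking normal components identifies $\ker d\pi$ with
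\[
 \{s\in H^0(\mathcal N)\ |\ s(p_i)\in\overline T_i\text{ for all }i\}.
\]

Let $E\subset H^0(\mathcal N)$ be defined by the conditions with $i\geq3$. The map $f$ and the pairs $(p_i,g_i)$ for $i\geq3$ are general, and $\pi$ is generically étale. By \eqref{eq_dim} these conditions are independent, so $\dim E=c$. The intersection $\overline T_1\cap\overline T_2$ is a general subspace of codimension $c$ in $\mathcal N_q$. It therefore meets the image of $E$ only in $0$.

So for a vector in $\ker d\pi$ we have $s(q)=0$. Then $\delta x_1\in T_1$ and $\delta x_2\in T_2$ are tangent to the curve, and hence vanish. Since $\delta x_1-\delta x_2=(\delta p_1-\delta p_2)f'(q)$, the vector is tangent to $B$. But $B\to\pi(B)$ is generically étale, so the vector is zero.
\end{proof}

\begin{lemma}\label{lemma_nodal}
Let $B$ be a boundary divisor whose general map has two components $f_j:C_j\to\PP$ of degrees $d_1,d_2\geq1$. Then $B$ is not a ramification divisor.
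\end{lemma}

\begin{proof}
Assume the contrary. Let $B^\circ\subset B$ be a dense open subset on which the map has no automorphisms, $f_1$ and $f_2$ are immersions, and the image of $d\pi$ equals $d\pi(TB)$. Fix a point of $B^\circ$, and let $x\in\PP$ be the image of the node.

Deformations that keep the node are pairs of deformations of the two halves that agree at $x$. So a covector $\xi$ kills $d\pi(TB)$ if and only if the $\xi_i$ are conormal to the $g_i\Gamma_i$, and there is an $\eta\in T_x^*\PP$ such that both halves satisfy condition 1 of Lemma \ref{lemma_residues}, with $\eta$ and $-\eta$ placed at the node. Let $W_j$ and $\theta_j$ be given by that lemma. We call such a pair $(\theta_1,\theta_2)$ \textit{admissible}.

Choose affine coordinates on $\PP$ centered at $x$, and coordinates $y_j$ on $C_j\simeq\PP^1$ vanishing at the node. Put $v_j=f_j'(0)\neq0$ and expand
\[
 \theta_1=(\eta+w_1y_1+\cdots)\frac{dy_1}{y_1},\qquad
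 \theta_2=(-\eta+w_2y_2+\cdots)\frac{dy_2}{y_2}.
\]
We have $\eta(v_1)=\eta(v_2)=0$.

Since $H^1(f^*T_\PP)=0$, the map extends to the first order smoothing $y_1y_2=\epsilon$, and this deformation lifts to $I$. Near the node it has the form $f_1(y_1)+f_2(y_2)+\epsilon\varphi(y_1,y_2)$. Substituting $y_2=\epsilon/y_1$, we see that its variation along $C_1$ is a section $s_1$ of $f_1^*T_\PP$, regular away from the node. The same holds along $C_2$, and
\[
 s_1=\frac{v_2}{y_1}+\varphi(y_1,0),\qquad s_2=\frac{v_1}{y_2}+\varphi(0,y_2).
\]
The covector $\xi$ kills the whole image of $d\pi$. By the residue theorem,
\begin{equation}\label{eq_node}
 0=\sum_i\xi_i(\delta x_i)=-\Res_0\theta_1(s_1)-\Res_0\theta_2(s_2)=-w_1(v_2)-w_2(v_1).
\end{equation}

We now translate the second half of the curve, together with its conditions, by a transformation $h$ which is linear in our affine coordinates and fixes $\eta$. For $h$ close to the identity we get another point of $B^\circ$ with an admissible pair. So \eqref{eq_node} gives
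\[
 w_1(hv_2)+w_2(h^{-1}v_1)=0 .
\]
The restriction of $h$ to $\ker\eta$ is arbitrary. Multiplying it by a scalar shows that the two terms vanish separately. Hence $w_1$ and $w_2$ vanish on $\ker\eta$. We have shown that
\begin{equation}\label{eq_stationary}
 w_1,w_2\in\CC\eta\quad\text{for every admissible pair at every point of }B^\circ .
\end{equation}

Take a nonzero admissible pair, say with $\theta_1\neq0$. Suppose that $\eta=0$. Then $(\theta_1,0)$ is admissible. It stays admissible when we move the node to a nearby point $q\in C_1$ and translate the second half to match. For general $q$ we have $\theta_1(q)\neq0$, which contradicts \eqref{eq_stationary}.

So $\eta\neq0$. We again move the node to a nearby point $q\in C_1$. This time we keep $W_1$ fixed and move the pole in \eqref{eq_theta}. The group $G$ is transitive on the nonzero covectors of $\PP$, so we can translate the second half to make the new pair admissible. Together with $W_1\cdot Z_1=W_1\cdot Z_1'=0$, where $f_1=[Z_1]$, condition \eqref{eq_stationary} says that $[W_1]$ has zero derivative at $q$. Hence $W_1$ is constant, and likewise $W_2$. Both define the hyperplane of $\eta$.

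By Lemma \ref{lemma_residues} the form $\theta_j$ has at least $d_j+1$ poles besides the node. So this hyperplane is tangent to at least $d+2$ of the $g_i\Gamma_i$. This holds at every point of $B^\circ$, which contradicts Lemma \ref{lemma_hyperplane}.
\end{proof}

\section{Interior divisors}

By Lemmas \ref{lemma_contracted} and \ref{lemma_nodal} every ramification divisor is interior. At a general point of it, Corollary \ref{cor_sigma} gives a tuple $(Z,W,p,g)$, where $W$ is unique up to a scalar once $(Z,p,g)$ is chosen.

\begin{proposition}\label{prop_interior}
Let $R$ be a ramification divisor and put $e=n-d-2$. At a general point of $R$ the following statements hold.
\begin{enumerate}
\item All the $\xi_i$ are nonzero, and $W$ is nonconstant.
\item The point $((Z,W),p)$ is general in $Y\times\mathbb{A}^n$, for an irreducible component $Y$ of $\LL_{d,e}$.
\item Either $Z$ is an $e$-bounded immersion or $W$ is a $d$-bounded immersion.
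\item The ramification index $\mu$ equals $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J$ be the set of indices with $\xi_i\neq0$ at the general point of $R$. Put $m=|J|$ and $e'=m-d-2$, so that $e'\geq0$. Let $\Sigma_J\subset\Sigma$ be the locus where $\xi_i\neq0$ exactly for $i\in J$. Dividing $W$ by $\prod_{i\notin J}(t-p_i)$ defines a map from $\Sigma_J$ onto an open subset of $\LL_{d,e'}\times\mathbb{A}^n$.

Let us describe its fibers. For $i\notin J$ the only condition on $g_i$ is $g_i^{-1}x_i\in\Gamma_i$. For $i\in J$ the element $g_i^{-1}$ must send the flag $(x_i,[W(p_i)])$ into the projectivized conormal bundle of $\Gamma_i$. This bundle is smooth and irreducible of dimension $r-1$. The variety of flags has dimension $2r-1$ and is homogeneous with connected stabilizers. So our map is a locally trivial fibration, with smooth irreducible fibers of dimension
\[
 n\dim G-rm-\sum_{i\notin J}c_i .
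\]

The preimage of $R$ in $\widetilde I$ has dimension $n\dim G+3$. The covectors over its general points form an irreducible subset of $\Sigma_J$ of dimension $n\dim G+4$. This subset is dense in a component of $\Sigma_J$, because $\Sigma$ does not dominate $\widetilde I$. The component is the preimage of $Y\times\mathbb{A}^n$, for a component $Y$ of $\LL_{d,e'}$. Comparing dimensions, we find
\begin{equation}\label{eq_excess}
 \dim Y=\ell(d,e')+\sum_{i\notin J}(c_i-1).
\end{equation}

The map $\widetilde I\to V\otimes S_d$ is smooth and $R$ is a divisor, so the image of $Y$ in $V\otimes S_d$ has codimension at most $1$. Since $m\geq d+2$, Lemma \ref{lemma_hyperplane} shows that $W$ is nonconstant. So Proposition \ref{prop_dichotomy} applies. By Lemma \ref{lemma_smooth} the scheme $\LL_{d,e'}$ is smooth of dimension $\ell(d,e')$ at the general point of $Y$. As $c_i\geq2$, formula \eqref{eq_excess} forces $m=n$. This proves statements 1, 2 and 3.

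Now $\Sigma_J$ is an open subscheme of $\Sigma$, and it is smooth over $\LL_{d,e}\times\mathbb{A}^n$. So $\Sigma$ is smooth over the general point of $R$. In the coordinates \eqref{eq_local}, the scheme $\Sigma$ is the product of $\{z_1^{\mu-1}=0\}$ with a smooth factor. Hence $\mu=2$.
\end{proof}

\begin{proposition}\label{prop_unique}
Let $\Delta\subset G^n$ be a prime divisor. Over a general point of $\Delta$ there is at most one point where $\pi$ is ramified.
\end{proposition}

\begin{proof}
Let $g\in\Delta$ be general. Every point of $\pi^{-1}(g)$ is a general point of a prime divisor mapping onto $\Delta$. Consider two ramification points over $g$, with data $(Z,W,p)$ and $(\hat Z,\hat W,\hat p)$ as in Proposition \ref{prop_interior}. Both covectors span the conormal line of $\Delta$, so after scaling they have the same components $\xi_i$. These are nonzero, and therefore
\[
 [Z(p_i)]=[\hat Z(\hat p_i)]\quad\text{and}\quad[W(p_i)]=[\hat W(\hat p_i)]\qquad\text{for all }i.
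\]

Suppose that $\hat W$ is a $d$-bounded immersion. The normal bundle of a $d$-bounded immersion of degree $e$ has summands of degree at most $d+e=n-2$. So it has no nonzero section vanishing at $n-1$ points. Consider the open subset of $M_{0,n-1}(\PP(V^*),e)$ formed by these immersions. Its evaluation map to $\PP(V^*)^{n-1}$ is unramified, and thus has finite fibers.

It follows that the points $[W(p_1)],\dots,[W(p_{n-1})]$ leave only finitely many possibilities for the image of $[\hat W]$. This finite list does not depend on $p_n$. A curve of the list that differs from the image of $[W]$ contains $[W(p_n)]$ for only finitely many $p_n$, because $W$ is nonconstant. By statement 2 of Proposition \ref{prop_interior} the point $p_n$ is general. So $[W]$ and $[\hat W]$ have the same image.

This image has degree $e$, so $[W]$ is also birational onto it. The two maps therefore differ by an automorphism of $\PP^1$. The $p_i$ are general, so they map to smooth points of the image, and the automorphism matches $p_i$ with $\hat p_i$. If instead $\hat Z$ is an $e$-bounded immersion, the same argument with $Z$ in place of $W$ gives such an automorphism.

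In both cases we may assume that $\hat p=p$. The right hand side of \eqref{eq_theta} depends only on $p$ and $\xi$, so $Z\otimes W=\hat Z\otimes\hat W$. Hence $[Z]=[\hat Z]$, and the two points of $I$ coincide.
\end{proof}

\section{The Galois group}

\begin{theorem}\label{thm_main}
The local monodromy of $\pi$ around every prime divisor of $G^n$ is trivial or a transposition. The monodromy group of $\pi$ is $\Sym_N$.
\end{theorem}

\begin{proof}
The map $\pi$ is proper. By \eqref{eq_local}, the local monodromy around $\Delta$ has one cycle of length $\mu$ for every point of the fiber over a general point of $\Delta$. So the first statement follows from Propositions \ref{prop_interior} and \ref{prop_unique}.

Let $U\subset G^n$ be a dense open subset over which $\pi$ is a covering. The variety $G^n$ is smooth and simply connected. So the fundamental group of $U$ is generated by the conjugates of small loops around the divisorial components of $G^n\setminus U$. Hence the monodromy group is generated by transpositions. It is transitive, because $I$ is irreducible. A transitive subgroup of $\Sym_N$ generated by transpositions is the whole group.
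\end{proof}

This proves Theorems \ref{thm_a} and \ref{thm_b}.

\begin{corollary}
Theorem \ref{thm_c} holds.
\end{corollary}

\begin{proof}
Let $F$ be the variety in the statement, and assume that it is nonempty. By Kleiman's theorem it has pure dimension $j=(r+1)d+r-3-\sum(c_i-1)\geq1$. The general member of each component is an immersion that meets every $g_i\Gamma_i$ in finitely many points.

We add $j$ general linear subspaces of codimension $2$, and obtain a problem satisfying \eqref{eq_dim} with $n=k+j$. Every component of $F$ contains a solution of it. Indeed, a family of distinct curves of positive dimension sweeps out a set of dimension at least $2$. A general subspace of codimension $2$ meets this set and cuts out a subfamily of codimension $1$, and we repeat this $j$ times.

The map sending a solution to its component of $F$ is therefore surjective, and it commutes with monodromy. The group $\Sym_N$ is primitive. So by Theorem \ref{thm_main}, either $F$ is irreducible or this map is a bijection.

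In the second case the covering $\pi$ is generically pulled back from $G^k$. Then the image of any ramification divisor is pulled back from $G^k$ as well, and its conormal vector has $\xi_n=0$. This contradicts statement 1 of Proposition \ref{prop_interior}. So there is no ramification divisor, the monodromy is trivial and $N=1$. Again $F$ is irreducible.
\end{proof}

\begin{example}
Consider the four rational quartics through eight points of $\PP^3$. Here $e=2$. An immersed conic $W$ is the family of tangent planes of a quadric cone. The condition $(Z,W)\in\LL_{4,2}$ says that $Z(t)$ lies on the line along which the plane $W(t)$ touches the cone. A general such quartic passes twice through the vertex, so it is a nodal intersection of two quadrics. Two of the four solutions come together when the base curve of the pencil of quadrics through the eight points acquires a node. The Galois group is $\Sym_4$.
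\end{example}

\end{document}
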